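\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A short proof of the Chatterjee--Shao bounds for nonnormal approximation by exchangeable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(W,W')$ be an exchangeable pair for which $E(W-W'|W)$ is close to $g(W)$, where $g$ is nondecreasing. Chatterjee and Shao (2011) bounded the Wasserstein and Kolmogorov distances between $W$ and the law with density proportional to $\exp(-c_0\int_0^t g)$. We give short proofs of both bounds, with no loss in the constants. A single elementary estimate supplies everything that is needed about the Stein equation. For the Berry--Esseen bound, we translate the Stein solution by the step size of the pair. The increment of $g$ then has a favorable sign and can be discarded, so the regularity assumption on $g$ is no longer needed. The critical Curie--Weiss model is included as an illustration.
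\end{abstract}

\section{Introduction and main results}\label{sec1}

Let $(W,W')$ be an exchangeable pair of real random variables, put $\Delta=W-W'$, and suppose that
\begin{equation}\label{reg}
E(\Delta|W)=g(W)+r(W).
\end{equation}
For linear $g$ and small $r$, this is the setting of \citet{St86} for normal approximation. \citet{CS11} showed that for a general monotone $g$ the normal law should be replaced by that of a random variable $Y$ with density
\begin{equation}\label{dens}
p(t)=c_1\exp\Bigl(-c_0\int_0^t g(s)\,ds\Bigr).
\end{equation}
Here $c_0>0$ is any constant for which the exponential is integrable, and $c_1$ normalizes it. The aim of this paper is to give a simpler proof of their result. Write
\[
v=c_0g,\qquad m(x)=\min\bigl(1/c_1,\,1/|v(x)|\bigr),\qquad
D=E\bigl|1-(c_0/2)E(\Delta^2|W)\bigr|,
\]
with $1/0=\infty$, and let $\|\cdot\|$ be the supremum norm. The hypotheses are:
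\begin{enumerate}
\item[(H1)] $g$ is nondecreasing and $xg(x)\ge0$ for all $x$;
\item[(H2)] $m(x)(|x|+3/c_1)\max(1,|v'(x)|)\le c_2$ for some finite constant $c_2$;
\item[(H3)] $m(x)(|x|+3/c_1)|v'(x)|\le c_3$ for some finite constant $c_3$.
\end{enumerate}
In (H2) and (H3), $g$ is understood to be locally absolutely continuous, as every differentiable monotone function is, and the inequality is required for almost every $x$.

The first result is the main theorem, Theorem 1.1, of \citet{CS11}.

\begin{theorem}\label{t1}
Assume \textup{(H1)}, and let $h$ be a Lipschitz function.
\begin{enumerate}
\item[\textup{(i)}] Under \textup{(H2)},
\[
|Eh(W)-Eh(Y)|\le\|h'\|\Bigl\{\frac{1+c_2}{c_1}D+\frac{c_0(1+c_2)}2E|\Delta|^3+c_0c_2E|r(W)|\Bigr\}.
\]
\item[\textup{(ii)}] Under \textup{(H3)},
\[
|Eh(W)-Eh(Y)|\le\|h'\|\Bigl\{\frac{1+c_3}{c_1}D+\frac{c_0(1+c_3)}2E|\Delta|^3
+\frac{c_0}{c_1}E\Bigl(|W|+\frac3{c_1}\Bigr)|r(W)|\Bigr\}.
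\]
\end{enumerate}
\end{theorem}

The second result concerns bounded steps. Part (ii) is Theorem 1.2 of \citet{CS11}. Part (i) is stronger, and it is what our argument gives directly.

\begin{theorem}\label{t2}
Assume \textup{(H1)}, and let $|\Delta|\le\delta$ for a constant $\delta$.
\begin{enumerate}
\item[\textup{(i)}] For every $z$,
\begin{equation}\label{BE}
|P(W\le z)-P(Y\le z)|\le 2D+2c_1\delta+\frac{c_0}{c_1}E|r(W)|+\frac32c_0\delta^3E|c_0g(W)|.
\end{equation}
\item[\textup{(ii)}] If \textup{(H3)} also holds, then $c_3\ge6$, and so the right side of \eqref{BE} is at most
\[
3D+c_1\max(1,c_3)\delta+\frac{2c_0}{c_1}E|r(W)|
+c_0\delta^3\bigl\{(2+c_3/2)E|c_0g(W)|+c_1c_3/2\bigr\}.
\]
\end{enumerate}
\end{theorem}

We remark that \eqref{BE} applies to $g(x)=\sinh x$ and to $g(x)=\operatorname{sign}x$, both of which violate (H3).

The original proofs are simplified in two ways. First, Chatterjee and Shao bound the Stein solution under four auxiliary conditions on $p$, verify those conditions in a second lemma, and treat (H2) and (H3) separately. We replace this by one estimate, Lemma~\ref{l1}, which is applied to the solution and then to its derivative. Both parts of Theorem~\ref{t1} are read off from a single inequality. Second, their Berry--Esseen argument has to control the oscillation of $g$ on intervals of length $\delta$, which is done by a bootstrap from (H3). We test the pair against $f(\cdot+\delta)$ in place of the Stein solution $f$. Then $g$ is compared only with its values further to the right, and monotonicity suffices.

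Several ingredients are known. The Stein equation is that of the density approach of \citet{SDHR04}. The tail bound in Lemma~\ref{l1} is a standard property of log-concave densities. That bound, the differentiation of the Stein equation and the one-sided treatment of the indicator all occur in \citet{CS11}; see also \citet{CGS11}. Differentiating the equation was made into a general technique by \citet{Do15} and \citet{DGV17}, and \citet{RS26} obtain sharp bounds on Stein solutions from kernel representations. Lemma~\ref{l2} is a rearrangement of Stein's identity for exchangeable pairs, written with the interpolated variable of \citet{GR97}.

For Berry--Esseen bounds, the closest later work is that of \citet{SZ19}. They allow unbounded $\Delta$ and also argue by monotonicity, in their case that of the product $gf$. To obtain it they assume $2(g')^2\ge gg''$. This fails for $g(x)=x+x^9$, which satisfies (H3), so their theorem does not contain Theorem~\ref{t2}. Bounds for particular families of densities are given by \citet{EL10} and \citet{Ei26}. To our knowledge, the translation argument and Theorem~\ref{t2}(i) are new.

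Section~\ref{sec2} recalls the application to the Curie--Weiss model. Section~\ref{sec3} contains the two lemmas, and the theorems are proved in Section~\ref{sec4}. No result from the literature on Stein's method is assumed.

\section{Curie--Weiss model}\label{sec2}

Let $\sigma\in\{-1,1\}^n$ have probability proportional to $\exp(n^{-1}\sum_{i<j}\sigma_i\sigma_j)$, and let $W=n^{-3/4}\sum_i\sigma_i$. The limit law of $W$ was found by \citet{EN78}. The following rate is due to \citet{CS11} and \citet{EL10}.

\begin{theorem}\label{t3}
If $Y$ has density proportional to $e^{-w^4/12}$, then
\[
\sup_z|P(W\le z)-P(Y\le z)|\le Cn^{-1/2}
\]
for an absolute constant $C$.
\end{theorem}

We deduce this from \eqref{BE} in Section~\ref{sec43}. It plays no part in the proofs of Theorems~\ref{t1} and~\ref{t2}.

\section{The Stein equation and the exchangeable pair}\label{sec3}

We assume (H1) from now on. Thus $p$ increases to $p(0)=c_1$, then decreases, and tends to $0$ at $\pm\infty$. By \emph{reflection} we mean replacing $W,W',Y,g(x),r(x)$ by $-W,-W',-Y,-g(-x),-r(-x)$. This preserves \eqref{reg}, \eqref{dens} and (H1).

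\subsection{An estimate for the Stein equation}

For a locally absolutely continuous function $u$ we have $(pu)'=p(u'-vu)$ almost everywhere. Hence, if $h$ is bounded and measurable, the function
\begin{equation}\label{sol}
f(x)=\frac1{p(x)}\int_{-\infty}^x\bigl(h(t)-Eh(Y)\bigr)p(t)\,dt
\end{equation}
satisfies $pf\to0$ at $\pm\infty$ and solves the Stein equation
\begin{equation}\label{stein}
f'-vf=h-Eh(Y).
\end{equation}
We take $f'$ to be defined by \eqref{stein} at every point.

\begin{lemma}\label{l1}
We have $E|Y|\le1/c_1$ and
\begin{equation}\label{tail}
P(Y>x)\le m(x)p(x)\quad(x>0),\qquad P(Y<x)\le m(x)p(x)\quad(x<0).
\end{equation}
Suppose that $u$ is locally absolutely continuous, that $pu\to0$ at $\pm\infty$, and that $|u'-vu|\le\alpha+\beta|x|$ almost everywhere, with constants $\alpha,\beta\ge0$. Then, for all $x$,
\begin{equation}\label{key}
|u(x)|\le m(x)\{\alpha+\beta(|x|+1/c_1)\}.
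\end{equation}
In particular, if $\beta=0$, then $\|u\|\le\alpha/c_1$, $\|vu\|\le\alpha$ and $\|u'\|\le2\alpha$.
\end{lemma}

\begin{proof}
By reflection, it is enough to consider points with $x\ge0$ and $v(x)\ge0$. Since $v(x+s)\ge\max(v(x),v(s))$ for $s>0$, we have
\[
p(x+t)\le p(x)\min\bigl(e^{-tv(x)},\,p(t)/c_1\bigr)\qquad(t>0).
\]
Integration over $t$ gives $P(Y>x)\le m(x)p(x)$, which is \eqref{tail}. As $m\le1/c_1$, it follows that for every $x\ge0$,
\[
EYI_{\{Y>x\}}=xP(Y>x)+\int_x^\infty P(Y>t)\,dt\le(x+1/c_1)P(Y>x).
\]
The case $x=0$ and its reflection add up to $E|Y|\le1/c_1$. Finally,
\[
p(x)|u(x)|=\Bigl|\int_x^\infty(u'-vu)p\,dt\Bigr|
\le E(\alpha+\beta Y)I_{\{Y>x\}}\le\{\alpha+\beta(x+1/c_1)\}m(x)p(x).\qedhere
\]
\end{proof}

\subsection{The identity for the pair}

Let $U$ be uniform on $[0,1]$ and independent of $(W,W')$. Set
\[
W^*=W-U\Delta,\qquad Z=c_0\Delta^2/2,\qquad A=E(Z|W),
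\]
so that $D=E|1-A|$.

\begin{lemma}\label{l2}
Let $\varphi$ be bounded and Lipschitz, and let $\psi$ be measurable. If $Z$, $(1+Z)\psi(W)$ and $r(W)\varphi(W)$ are integrable, then
\begin{equation}\label{id}
E\{\psi(W)-v(W)\varphi(W)\}=E(1-A)\psi(W)+EZ\{\psi(W)-\varphi'(W^*)\}+c_0Er(W)\varphi(W).
\end{equation}
\end{lemma}

\begin{proof}
By exchangeability, $2E\Delta\varphi(W)=E\Delta\{\varphi(W)-\varphi(W')\}=E\Delta^2\varphi'(W^*)$. By \eqref{reg}, this says that
\[
Ev(W)\varphi(W)=EZ\varphi'(W^*)-c_0Er(W)\varphi(W).
\]
Subtract this from $E\psi(W)=E(1-A)\psi(W)+EZ\psi(W)$.
\end{proof}

\section{Proof of main results}\label{sec4}

\subsection{Proof of Theorem \ref{t1}}

We show that (H1), (H3) and $\|h'\|\le1$ imply
\begin{equation}\label{uni}
|Eh(W)-Eh(Y)|\le\frac{1+c_3}{c_1}D+\frac{c_0(1+c_3)}2E|\Delta|^3+c_0E\,m(W)\Bigl(|W|+\frac2{c_1}\Bigr)|r(W)|.
\end{equation}
Part (ii) then follows from $m\le1/c_1$. Part (i) follows because (H2) gives both (H3) with $c_3=c_2$ and, $m$ being continuous, $m(x)(|x|+2/c_1)\le c_2$ for all $x$.

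We may assume that the right side of \eqref{uni} is finite. We may also assume that $h$ is bounded. Indeed, the bounded case applied to $\min(|x|,n)$ shows that $E|W|<\infty$, and a general $h$ is then handled by truncation and dominated convergence.

Let $f$ be given by \eqref{sol}. By Lemma~\ref{l1} with $\beta=0$, both $f$ and $f'$ are bounded. Since $|h(x)-Eh(Y)|\le|x|+1/c_1$, the lemma also gives
\begin{equation}\label{fb}
|f(x)|\le m(x)(|x|+2/c_1).
\end{equation}
By \eqref{stein}, $f'$ is locally absolutely continuous, and by \eqref{fb} and (H3),
\[
|f''-vf'|=|h'+v'f|\le1+c_3\qquad\text{almost everywhere.}
\]
So Lemma~\ref{l1} applies to $u=f'$ and yields
\[
\|f'\|\le(1+c_3)/c_1,\qquad\|f''\|\le2(1+c_3).
\]
Now take $\varphi=f$ and $\psi=f'$ in \eqref{id}. The left side is $Eh(W)-Eh(Y)$. The three terms on the right are bounded in absolute value by
\[
\|f'\|D,\qquad \|f''\|\,EZU|\Delta|=\|f''\|\,c_0E|\Delta|^3/4,\qquad c_0E|f(W)r(W)|.
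\]
This proves \eqref{uni}.\qed

\subsection{Proof of Theorem \ref{t2}}

(i) We may assume that $r(W)$ is integrable, and then so is $v(W)$, by \eqref{reg}. Let $F$ be the distribution function of $Y$, and let $f$ be given by \eqref{sol} with $h=I_{(-\infty,z]}$. Then
\[
f(w)=F(\min(w,z))\{1-F(\max(w,z))\}/p(w)\ge0,
\]
and Lemma~\ref{l1} gives $\|f\|\le1/c_1$, $\|vf\|\le1$ and $\|f'\|\le2$. Define
\[
\varphi(w)=f(w+\delta),\qquad\psi(w)=v(w)\varphi(w)+I_{\{w\le z-2\delta\}}-F(z).
\]
If $|t|\le\delta$, the point $y=w+t+\delta$ lies in $[w,w+2\delta]$. Since $v$ is nondecreasing and $f\ge0$,
\begin{equation}\label{shift}
\begin{aligned}
\varphi'(w+t)&=v(y)f(y)+I_{\{y\le z\}}-F(z)\\
&\ge v(w)f(y)+I_{\{w\le z-2\delta\}}-F(z)\ \ge\ \psi(w)-2|t|\,|v(w)|.
\end{aligned}
\end{equation}
Taking $t=0$ shows that $\psi\le2$. Also $\psi\ge-2-2\delta|v|$, because $|v\varphi|\le|vf|+2\delta|v|$. Use the first bound when $A\le1$ and the second when $A>1$ to get
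\[
(1-A)\psi(W)\le2|1-A|+2\delta A|v(W)|.
\]
Next, \eqref{shift} with $t=-U\Delta$ gives
\[
\psi(W)-\varphi'(W^*)\le2\delta U|v(W)|.
\]
Insert these two inequalities in \eqref{id}. As $A$ and $Z$ are at most $c_0\delta^2/2$ and $EU=1/2$, we obtain
\[
P(W\le z-2\delta)-F(z)\le2D+\frac32c_0\delta^3E|v(W)|+\frac{c_0}{c_1}E|r(W)|.
\]
Since $F(z)\le F(z-2\delta)+2c_1\delta$ and $z$ is arbitrary, $P(W\le z)-F(z)$ is at most the right side of \eqref{BE} for every $z$. By reflection, so is $P(W\ge z)-P(Y\ge z)$, which is at least $F(z)-P(W\le z)$. This proves \eqref{BE}.

(ii) Under (H3) we have $v(0)=0$ and $mv'\le c_1c_3/3$. By Fubini's theorem and \eqref{tail},
\[
2c_1=\int_{-\infty}^\infty|p'|\,dx=E|v(Y)|
=\int_0^\infty v'(x)P(Y>x)\,dx+\int_{-\infty}^0v'(x)P(Y<x)\,dx\le\frac{c_1c_3}3.
\]
Hence $c_3\ge6$, and the two bounds can be compared term by term.\qed

\subsection{Proof of Theorem \ref{t3}}\label{sec43}

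We follow the computation of \citet{CS11} without tracking constants. Obtain $W'$ by resampling a uniformly chosen spin from its conditional law given the others. This pair is exchangeable. Take $c_0=n^{3/2}$, $v(w)=w^3/3$ and $\delta=2n^{-3/4}$, so that $Z\le2$. Put $M=n^{-1/4}W\in[-1,1]$. The resampled spin at site $i$ has conditional mean $\tanh(M-\sigma_i/n)$. Expanding about $M$ and averaging over $i$ gives
\begin{align}
A&=1-M\tanh M+O(n^{-1})=1+O\bigl(n^{-1/2}(1+W^2)\bigr),\notag\\
c_0E(\Delta|W)&=n^{3/4}(M-\tanh M)+O\bigl(n^{-1/2}(1+|W|)\bigr)\label{drift}\\
&=W^3/3+O\bigl(n^{-1/2}(1+|W|^5)\bigr),\notag
\end{align}
with absolute constants. There is a $\kappa>0$ such that $x^3(x-\tanh x)\ge\kappa x^6$ on $[-1,1]$. So \eqref{drift} and exchangeability give
\[
\kappa EW^6-O(1+EW^4)\le c_0E\Delta W^3=EZ(W^2+WW'+W'^2)\le6EW^2,
\]
and $EW^6=O(1)$ by H\"older's inequality. Therefore $D$ and $c_0E|r(W)|$ are $O(n^{-1/2})$, while the other two terms in \eqref{BE} are $O(n^{-3/4})$.\qed

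\end{document}
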